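\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\negs}{neg}
\DeclareMathOperator{\rank}{rank}
\begin{document}

\title{On Almost Primal Pivoting Rules\\ and the Polynomial Hirsch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The polynomial Hirsch conjecture was recently disproved, so no pivoting rule that stays feasible can be strongly polynomial. We show that polynomially short paths do exist if a small fraction of the constraints may be violated on the way. For every fixed $\varepsilon>0$, any two feasible bases of any linear program with integer data are joined by a sequence of pivots, of length polynomial in the size of the input, in which no basis has more than an $\varepsilon$ fraction of its basic variables negative. The sequence can be found in expected polynomial time. For real data with $m$ equations we prove a bound of $m^{O(\log\log m)}$ pivots. We also observe that allowing only $m^{1-\gamma}$ negative variables, for a fixed $\gamma>0$, is no better than allowing none.
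\end{abstract}

\section{Introduction}

The simplex method solves a linear program by moving from basis to basis, one column exchange at a time. Since the exponential examples of Klee and Minty \cite{KM}, the main theoretical question about it has been whether the exchanges can be chosen so that the path is short. Adler, Papadimitriou and Rubinstein \cite{APR} recorded the hope as follows.

\begin{conjecture}[\cite{APR}]
Some pivoting rule solves every linear program in an expected number of pivots that is polynomial in its dimensions.
\end{conjecture}

Their notion of a pivoting rule deliberately admits infeasible bases, and they call a rule \emph{primal} if it uses none. Their long-term aim was to find out which kinds of rules could possibly be polynomial. As a tool for excluding rules they proposed PSPACE-completeness, which Fearnley and Savani \cite{FS} established for Dantzig's rule (see also \cite{DS}).

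The two extremes of their framework are now much better understood. If infeasibility is unrestricted, then $m$ pivots join any two bases of a program with $m$ equations. Short sequences exist even under the sign conditions of criss-cross methods \cite{FT}, and the basis to aim for can now be computed in strongly polynomial time \cite{OLP,LTF}. Such a path, however, may have nothing to do with the feasible region. At the other extreme, OpenAI \cite{OH} has disproved the polynomial Hirsch conjecture: \emph{the diameter of a polytope is not bounded by any polynomial in its number of facets.} (We quote this result from the accounts in \cite{BDM,CW}. Our two theorems do not depend on it.) Hence no primal rule that accepts an arbitrary starting vertex is strongly polynomial.

\emph{In this paper we ask how much infeasibility a short path needs.} Call a basis $\varepsilon$-feasible if at most $\varepsilon m$ of its $m$ basic variables are negative. Our main result (Theorem~\ref{thm:main}) is that any two feasible bases are joined by a path of $\varepsilon$-feasible bases of length
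\[
(mL)^{O(\log(1/\varepsilon))},
\]
where $L$ is essentially the logarithm of the largest subdeterminant of the data. So from any vertex of any solvable integer-data program, the exact optimum can be reached in polynomially many pivots while $99\%$ of the constraints hold at all times. Nothing is assumed about structure, conditioning or degeneracy, and the data are not perturbed. The path can be computed (Section~\ref{sec:rand}). We also prove a bound in which the numbers play no role, namely $m^{O(\log\log m+\log(1/\varepsilon))}$ (Theorem~\ref{thm:real}).

As far as we know, the best general bound previously available for small fixed $\varepsilon$ was the one for $\varepsilon=0$. This is the $m^{O(\log m)}$ bound of Kalai and Kleitman \cite{KK}, refined in \cite{To,LGY}. The diameter bounds of \cite{BDEHN,DH} are polynomial in the subdeterminants themselves, and thus exponential in $L$. Smoothed and related analyses \cite{ST,KS,BBHK} give short paths on a perturbed polyhedron, but do not bound the number of original constraints that a basis violates. Natura \cite{Na} obtains a strongly polynomial bound for circuit walks, which keep feasibility and give up bases. We keep bases and give up a little feasibility.

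Our results have two limitations. The paths need not be monotone in the objective, which the framework of \cite{APR} does not require either. And we do not decide whether the diameter itself is polynomial in $m$ and $L$. Proposition~\ref{prop:limit} shows that a polynomial bound with $m^{1-\gamma}$ in place of $\varepsilon m$ would imply exactly that.

The proof of Theorem~\ref{thm:main} combines several known ideas. We use the halving argument of Kalai and Kleitman, but apply it to constraints that are \emph{nearly} tight, and measure progress by rescaling a variable, as in Chubanov's algorithm \cite{Ch}. The argument runs along a shadow vertex path with a random objective, as in \cite{BR,DH}. The geometric input is an elementary estimate on caps, in the spirit of Ewald, Larman and Rogers \cite{ELR}. The gain over \cite{KK} is that the discarded half of the constraints is not merely untouched. It is so far away that it stays satisfied even if the other half is disregarded. We can therefore stop after $O(\log(1/\varepsilon))$ halvings instead of $\log m$.

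\section{Definitions}

We consider programs $\max c^Tx$ subject to $Ax=b$, $x\ge0$, where $A$ is $m\times n$ of rank $m$. The feasible region is $P$. A \emph{solution} is any $x$ with $Ax=b$, whatever its signs. We write $\supp x=\{i:x_i\neq0\}$ and $\negs x=\{i:x_i<0\}$. A \emph{basis} is a set of $m$ linearly independent columns, and its \emph{basic solution} is the unique solution supported on it. Thus a solution is basic if and only if the columns in its support are independent. A \emph{pivot} passes from a basis to a basis that differs in one column, and a \emph{path} is a sequence of pivots. Logarithms are to base $2$.

\begin{definition}
A basis is \emph{$\varepsilon$-feasible} if its basic solution $x$ has $|\negs x|\le\varepsilon m$.
\end{definition}

When $A$ and $b$ are integral, $\Delta$ is the largest absolute value of a subdeterminant of $(A\,|\,b)$, and $L=\log(4m\Delta)$. By Hadamard's inequality, $L$ is polynomial in the size of the input.

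When we join two given bases we delete all columns that belong to neither, so we may assume $n\le2m$. We may also assume $\varepsilon\ge1/(2m)$, because at that value $\varepsilon$-feasible already means feasible.

It is convenient to build paths out of moves somewhat larger than pivots.

\begin{definition}
The \emph{nullity} of a set $S$ of columns is $|S|-\rank A_S$. Two solutions $x,y$ form a \emph{$(k,\ell)$-step} if $\supp x\cup\supp y$ has nullity at most $k$ and $|\negs x\cup\negs y|\le\ell$. Two basic solutions are \emph{neighbors} if the union of their supports has nullity at most $1$.
\end{definition}

\begin{lemma}\label{lem:steps}
Suppose the basic solutions of two bases are joined by a sequence of $M\ge1$ $(k,\ell)$-steps. Then the bases are joined by a path of at most $(m+1)Mn^k$ pivots on which every basic solution has at most $\ell$ negative entries.
\end{lemma}

\begin{proof}
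For a solution $z$, let $C(z)$ consist of the solutions $x$ with $\supp x\subseteq\supp z$ and $x_iz_i\ge0$ for all $i$. This is a nonempty pointed polyhedron, so its graph is connected. Its vertices are basic solutions, and adjacent vertices are neighbors. If $z$ is basic, then $C(z)=\{z\}$.

Let $z$ move along the segment of a step from $x$ to $y$. Then $C(z)$ takes finitely many values, and of two consecutive values one is a face of the other. All their vertices have support in $S=\supp x\cup\supp y$, and are negative only in $\negs x\cup\negs y$. There are at most $n^k$ such vertices, since each is determined by a maximal independent subset of $S$. So the two given basic solutions are joined by a chain of neighbors with at most $Mn^k$ members, each with at most $\ell$ negative entries.

The supports of two distinct neighbors lie in a common set of $m+1$ columns of rank $m$. Extending both supports to bases inside this set gives bases that are one pivot apart. Two bases with the same basic solution are joined by at most $m$ pivots that keep their common columns, and hence keep that solution. \qed
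\end{proof}

\section{An Almost Primal Path of Polynomial Length}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Let $A$ and $b$ be integral, and let $0<\varepsilon\le1/2$. Any two feasible bases are joined by a path of $\varepsilon$-feasible bases of length $(mL)^{O(\log(1/\varepsilon))}$. The constant in the exponent is absolute.
\end{theorem}

We first show that, if signs are ignored, two vertices can be joined by a short chain that does not stray far from their midpoint. The rest of the proof cuts the journey into pieces on which straying that far is harmless to all but $\varepsilon m$ of the variables.

\begin{lemma}\label{lem:short}
Let $p,q$ be vertices of a polyhedron in standard form with at most $N$ variables, and let $o=(p+q)/2$. There is a chain of neighbors from $p$ to $q$, with at most $2N$ steps, in which every member $z$ satisfies $|z_i-o_i|\le6No_i$ for all $i$.
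\end{lemma}

\begin{proof}
Delete the variables with $o_i=0$ and any redundant equations, and scale the columns so that $o$ is the all-ones vector. Choose a basis $B^*$ whose tableau has all entries in $[-2,2]$. By Cramer's rule, a basis of largest absolute determinant will do. Let $R$ be the set of the other columns.

Call a solution $z$ \emph{tame} if $z_R\ge0$ and $\sum_{i\in R}z_i\le2N$. Both $p$ and $q$ are tame. A tame $z$ has $\sum_{i\in R}|z_i-1|\le3N$. By the choice of $B^*$, it then has $|z_i-1|\le6N$ for all $i$.

Let $z$ be tame and basic, with $z_R\ne0$. Extend $\supp z$ to a basis $B$ using columns of $B^*$, and pick $j\in B^*\setminus B$. The linear dependence $h$ among the columns of $B\cup\{j\}$ has $h_R\neq0$, since $B^*$ is independent. Choose its sign so that $\sum_{i\in R}h_i\le0$. Then $h_R$ has a negative entry, and we move from $z$ in direction $h$ until a positive coordinate in $R$ reaches zero. The result is a tame neighbor of $z$ with fewer nonzero coordinates in $R$. Hence each of $p$ and $q$ is at most $N$ such moves from the basic solution of $B^*$. \qed
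\end{proof}

Next we show that the near-optimal points for a random objective are very likely to lie close to a line. A compact convex set $K\subseteq\mathbb R^n$ has a \emph{leading coordinate} $\kappa$, the first coordinate whose range on $K$ is largest. Call $K$ \emph{$\theta$-thin} if any $y,y'\in K$ with $|y_\kappa-y'_\kappa|\le\theta/2$ satisfy $\|y-y'\|_\infty\le\theta$.

\begin{lemma}\label{lem:thin}
Let $Q\subseteq\mathbb R^n_{\ge0}$ be a polyhedron, and let $F$ be affine with $F(y)\ge\sum_iy_i$ on $Q$ and $\min_QF\le4$. Let $0<\eta,\theta\le1/5$, let $D$ be a positive integer, and put $\sigma=\eta\theta/(48D)$. Choose $\xi$ uniformly from $\{0,\eta/D,\dots,(D-1)\eta/D\}^n$, and let
\[
\varphi(\xi)=\min_{y\in Q}\big(F(y)+\xi^Ty\big),\qquad
K_\xi=\{y\in Q:F(y)+\xi^Ty\le\varphi(\xi)+\sigma\}.
\]
Then $K_\xi$ fails to be $\theta$-thin with probability at most $\big(144n/(\theta D)\big)^2$.
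\end{lemma}

\begin{proof}
We have $\varphi(\xi)\le4(1+\eta)\le5$, so $K_\xi\subseteq[0,6]^n$. Suppose that $K_\xi$ is not thin. Then it contains $y,y'$ with $|y_\kappa-y'_\kappa|\le\theta/2$ and $|y_i-y'_i|>\theta$ for some $i\ne\kappa$. Let $a,a'\in K_\xi$ minimize and maximize the leading coordinate. Then $a'_\kappa-a_\kappa>\theta$ and $|a'_i-a_i|\le a'_\kappa-a_\kappa$.

Project onto the coordinates $(\kappa,i)$. The segments $aa'$ and $yy'$ get directions $e=(1,\alpha)$ and $e'=(\beta,1)$, with $|\alpha|\le1$ and $|\beta|\le1/2$. Averaging the two segments, we see that the projection of $K_\xi$ contains a translate of $\{se+s'e':|s|,|s'|\le\theta/4\}$. The matrix with columns $e,e'$ has an inverse with entries in $[-2,2]$. So the projection contains an axis-parallel square of side $\theta/8$. With $\rho=\theta/24$, it therefore contains $\pi+[-\rho,\rho]^2$ for some $\pi\in\rho\mathbb Z^2\cap(0,6]^2$.

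Now fix a pair of coordinates, such a point $\pi$, and all the other coordinates of $\xi$. We claim that at most one of the $D^2$ remaining choices of $\xi$ puts $\pi+[-\rho,\rho]^2$ inside the projection. Suppose that $\xi$ and $\xi'$ both do, and let $d\in\mathbb R^2$ consist of the two free coordinates of $\xi'-\xi$. Some point of $K_\xi$ projects to $\pi-\rho\,\mathrm{sign}(d)$. Evaluating the objective of $\xi'$ at this point gives
\[
\varphi(\xi')\le\varphi(\xi)+\sigma+d^T\pi-\rho\|d\|_1 .
\]
Add the same inequality with $\xi$ and $\xi'$ exchanged. We get $\|d\|_1\le\sigma/\rho=\eta/(2D)$, so $d=0$. A union bound over fewer than $n^2$ pairs and at most $(6/\rho)^2$ points $\pi$ finishes the proof. \qed
\end{proof}

The square in this bound matters. We will need about $D\log D$ objectives, up to factors independent of $D$, and all their caps must be thin at once.

To make a thin cap small, we confine its leading coordinate to a short interval. This leads to polyhedra with a few extra constraints. Fix
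\[
r=\lceil\log(2/\varepsilon)\rceil,\qquad N=n+2r,\qquad\Gamma=6N\cdot10^r .
\]
Since $r\le\log(8m)$, we have $\Gamma\le(2m)^{O(1)}$. A \emph{frame} of \emph{depth} $j\le r$ and \emph{precision} $t$ is obtained from $P$ by setting some variables to zero and imposing $j$ \emph{slabs} $\alpha\le x_\kappa\le\beta$, where $\alpha$ and $\beta$ are integer multiples of $2^{-t}$. A frame has at most $N$ inequalities. We only use integers $t$ with $2^t\ge\max(\Delta,\Gamma,2^{10})$. We will need the following fact.
\begin{equation}\label{eq:gap}
\text{At a vertex of a frame, every slack is either $0$ or at least $2^{-2t}$.}
\end{equation}
Indeed, the coordinates of the vertex that are not multiples of $2^{-t}$ lie strictly inside all their bounds, so their columns are independent. By Cramer's rule, all coordinates are then multiples of $2^{-t}/\Delta'$ for some positive integer $\Delta'\le\Delta$.

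For a given precision $t$, let
\[
\eta=\frac1{3n(4t+3)},
\]
and let $\theta$ be the largest power of two that is at most $\eta/(2\Gamma)$. Then $1/\theta\le12n\Gamma(4t+3)\le2^{3t}$.

\begin{lemma}\label{lem:sweep}
Let $Q$ be a frame of depth $j<r$ and precision $t$, and let $f$ be affine and nonnegative on $Q$. Let $w_1,\dots,w_n$ be powers of two in $[2^{-2t-3},2^{2t}]$, and put $h(x)=f(x)+\sum_ix_i/w_i$. Let $u,v$ be vertices of $Q$ with $h(u),h(v)\le H\le4$.

Then there is a sequence of $(nt\Gamma)^{O(1)}$ points from $u$ to $v$. Each lies in a face of $Q$ of dimension at most $1$ and has $h\le H+5\eta$. Any two consecutive points $p,q$ come with a frame $Q'\subseteq Q$ of depth $j+1$ and precision $6t$, and an affine function $g$ that is nonnegative on $Q'$, such that:
\begin{itemize}
\item[(a)] $p$ and $q$ are vertices of $Q'$, and $g(p),g(q)\le1$;
\item[(b)] if $x,x'\in Q'$ and $g(x),g(x')\le\Gamma$, then $|x_i-x'_i|\le\theta w_i$ for all $i$.
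\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be an integer to be chosen below. Take $\sigma$ and $\xi$ as in Lemma~\ref{lem:thin}, and put $\tau=\sigma/\Gamma\le\eta$. Let $\chi$ be the sum of the slacks of the inequalities that are tight at $u$. Then $\chi(u)=0$, and by (\ref{eq:gap}), $\chi\ge2^{-2t}$ at every other vertex. For $s\ge0$ put
\[
F_s(x)=h(x)+s\chi(x)+\sum_i\xi_ix_i/w_i,\qquad\varphi_s=\min_QF_s .
\]
The value $\varphi_s$ is nondecreasing in $s$, and $\varphi_s\le F_s(u)\le H+4\eta\le5$.

Let $s_0=0$, $s_1=2^{-3t}\tau/5$, and $s_{l+1}=(1+\tau/5)s_l$ for $l\ge1$. Stop at the first $s_J>5\cdot2^{2t}$, so that $J=O((t+\log(1/\tau))/\tau)$. Let $y_l$ be a vertex minimizing $F_{s_l}$. Then $h(y_l)+s_l\chi(y_l)\le5$, and in particular $y_J=u$.

We claim that $(s_{l+1}-s_l)\chi(y_l)\le\tau$. For $l\ge1$ this follows from $s_l\chi(y_l)\le5$. For $l=0$, both $y_0$ and $u$ lie in $[0,5\cdot2^{2t}]^n$, so $\chi(y_0)\le5N2^{2t}\le5\cdot2^{3t}$. It follows that
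\begin{equation}\label{eq:near}
F_{s_{l+1}}\le\varphi_{s_{l+1}}+\tau\quad\text{on the segment from $y_l$ to $y_{l+1}$.}
\end{equation}
Do the same for $v$, with the same $\xi$ and the same $y_0$. Together the two chains of vertices lead from $u$ to $v$.

Apply Lemma~\ref{lem:thin}, in the coordinates $x_i/w_i$, to each of the $2J$ functions $h+s_l\chi$ with $l\ge1$. The probability that one of their caps is not $\theta$-thin is at most $2J(144n/(\theta D))^2$. Since $J\le D\log(2D)\cdot(nt\Gamma)^{O(1)}$, this is at most $1/2$ for some $D=(nt\Gamma)^{O(1)}$. Fix a $\xi$ for which all the caps are thin.

Now refine each segment from $y_l$ to $y_{l+1}$. Put $g=(F_{s_{l+1}}-\varphi_{s_{l+1}})/\tau$. The corresponding cap is $\{x\in Q:g(x)\le\Gamma\}$. Let $\kappa$ be its leading coordinate in the scaled coordinates. Consider, in order, the multiples $\alpha$ of $\theta w_\kappa/2$ that lie strictly between the $\kappa$-th coordinates of $y_l$ and $y_{l+1}$. There are $O(1/\theta)$ of them. For each one, insert a vertex of $Q\cap\{x_\kappa=\alpha\}$ that minimizes $g$. This point lies in a face of $Q$ of dimension at most $1$. By (\ref{eq:near}) it has $g\le1$, and hence $h\le H+5\eta$.

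Two consecutive points now lie in a common slab $\alpha\le x_\kappa\le\alpha+\theta w_\kappa/2$, where $\alpha$ is a multiple of $\theta w_\kappa/2$. Let $Q'$ be the intersection of $Q$ with this slab. Each of the two points is a vertex of $Q$ or of a section of $Q$ by a boundary of the slab, so (a) holds. Thinness gives (b). Finally, $\theta w_\kappa/2$ is a power of two and is at least $2^{-5t-4}\ge2^{-6t}$, so $Q'$ has precision $6t$. \qed
\end{proof}

On each of these small pieces, a variable that is not close to zero hardly changes in relative terms. The trouble is that almost all variables may be close to zero. We deal with this by halving.

\begin{lemma}\label{lem:half}
Let $Q$ be a frame of depth $j<r$ and precision $t$, and let $u,v$ be vertices of $Q$ with coordinates at most $2^t$. Let $f$ be affine and nonnegative on $Q$, with $f(u),f(v)\le1$. Let $U\subseteq\{1,\dots,n\}$.

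Then there is a sequence of $(nt\Gamma)^{O(1)}$ points of $Q$ from $u$ to $v$, all with $f\le5$ and with coordinates at most $2^{6t}$. Any two consecutive points either lie on a common edge of $Q$, or come with a frame $Q'\subseteq Q$ of depth $j+1$ and precision $6t$, an affine function $g$ nonnegative on $Q'$, and a set $U'\subseteq U$ with $|U'|\le|U|/2$, such that (a) holds and:
\begin{itemize}
\item[(c)] if $x,x'\in Q'$ and $g(x),g(x')\le\Gamma$, then $|x_i-x'_i|\le x_i/\Gamma$ for all $i\in U\setminus U'$.
\end{itemize}
\end{lemma}

\begin{proof}
We build the sequence inward from both ends. The ends of the part still missing are always called $u$ and $v$. Start with $w_i=2^{2t}$ for all $i$, and define $h$ as in Lemma~\ref{lem:sweep}. Initially $h(u),h(v)\le H=2$. Repeat the following.
\begin{enumerate}
\item Replace $Q$ by the face on which all variables that vanish at both $u$ and $v$ are zero. This is a frame of the same depth and precision. Let $U_0$ be the set of $i\in U$ with $u_i+v_i>0$.
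\item Take the sequence from $u$ to $v$ given by Lemma~\ref{lem:sweep}. Call $i\in U_0$ \emph{low} at a point $p$ if $p_i\le\eta w_i$. Call $p$ \emph{crowded} if more than half of $U_0$ is low at $p$.
\item If no point is crowded, keep the whole sequence and stop. Otherwise, let $p$ and $p'$ be the first and last crowded points. Keep the parts from $u$ to $p$ and from $p'$ to $v$.
\item Some $i\in U_0$ is low at both $p$ and $p'$. Halve $w_i$. This raises $h(p)$ and $h(p')$ by at most $\eta$.
\item If $p$ is not a vertex of $Q$, move along its edge to a vertex at which $h$ is no larger. Such a vertex exists because $h$ is affine and nonnegative on $Q$. The vertex reached, or $p$ itself, is the new $u$. Obtain the new $v$ from $p'$ in the same way. Increase $H$ by $6\eta$.
\end{enumerate}

These steps maintain $h(u),h(v)\le H$. Suppose that $H\le4$ when $w_i$ is about to be halved. By (\ref{eq:gap}), one of $u_i,v_i$ is at least $2^{-2t}$, so $w_i\ge2^{-2t-2}$. Thus, while $H\le4$, no weight drops below $2^{-2t-3}$, and each weight is halved at most $4t+3$ times. But after at most $n(4t+3)$ halvings we still have $H\le2+6\eta n(4t+3)=4$. So $H\le4$ throughout, and the process stops within $n(4t+3)+1$ iterations. Every point kept had $h\le5$ when it was produced, which gives the bounds on $f$ and on the coordinates.

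The moves of Step 5 are along edges of the original frame. Every other pair of consecutive points has a member $p$ that is not crowded. Let $U'$ be the set of variables that are low at $p$, and take $Q'$ and $g$ from Lemma~\ref{lem:sweep}. Variables in $U\setminus U_0$ vanish on $Q'$, so they satisfy (c). If $i\in U_0\setminus U'$, then $p_i>\eta w_i$. By (b), any $x,x'$ as in (c) then satisfy
\[
x_i\ge(\eta-\theta)w_i\ge\Gamma\theta w_i\ge\Gamma|x_i-x'_i| .
\]
This proves (c). \qed
\end{proof}

We can now prove the theorem. Let $u,v$ be the two given vertices. Their coordinates are at most $\Delta$. Apply Lemma~\ref{lem:half} to $Q_0=P$, with $f_0=0$, $U_0=\{1,\dots,n\}$ and a precision $t_0=O(L)$. Leave the pairs that lie on a common edge as they are. Every other pair comes with some $Q_1,g_1,U_1$, and we apply the lemma to that pair again. In general, a pair produced in round $j$ that comes with $Q_j,g_j,U_j$ is given the function
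\[
f_j=\tfrac12\big(\tfrac15f_{j-1}+g_j\big).
\]
This function is nonnegative on $Q_j$ and at most $1$ at both points of the pair, so the lemma applies to it. We stop after round $r$. All precisions are at most $6^rt_0\le(mL)^{O(1)}$. Hence each round multiplies the number of points by $(mL)^{O(1)}$.

Consider a pair $p,q$ that comes out of round $r$ with a frame $Q_r$. Its ancestors give nested frames $Q_1\supseteq\dots\supseteq Q_r$ and nested sets $U_1\supseteq\dots\supseteq U_r$, where
\[
|U_r|\le n/2^r\le\varepsilon m .
\]
On $Q_r$ we have $f_{j-1}\le10f_j$ and $g_j\le2f_j$ for all $j$. Therefore
\begin{equation}\label{eq:all}
x\in Q_r\text{ and }f_r(x)\le2\quad\Longrightarrow\quad g_j(x)\le10^r\le\Gamma\ \text{ for }j=1,\dots,r .
\end{equation}

Write $Q_r$ in standard form, with a slack variable for each side of each slab. Join $p$ to $q$ by the chain of Lemma~\ref{lem:short}. Let $z$ be a member of the chain, and let $o=(p+q)/2$. The bound of Lemma~\ref{lem:short} covers the slack variables too, so both points $o\pm(z-o)/(6N)$ lie in $Q_r$. The function $f_r$ is nonnegative at both of them and at most $1$ at $o$. So it is at most $2$ at $x'=o+(z-o)/(6N)$.

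Let $i\notin U_r$. Then $i\in U_{j-1}\setminus U_j$ for some $j$. By (\ref{eq:all}), property (c) of round $j$ applies to $o$ and $x'$, and gives
\[
|z_i-o_i|=6N|x'_i-o_i|\le6No_i/\Gamma\le o_i .
\]
Thus $z_i\ge0$. Along the whole chain, the only original variables that can be negative are those in $U_r$.

Discarding the slack variables, we have a sequence of $(mL)^{O(r)}$ solutions from $u$ to $v$. Two consecutive ones either lie on an edge of a frame, or are neighbors in the standard form of a frame. In both cases the union of their supports, taken in that standard form, has nullity at most $1$. Let $S$ be the union of their supports in the original variables. A dependence among the columns of $S$ that vanishes on the at most $r$ slab coordinates is also a dependence in the standard form of the frame. Hence $S$ has nullity at most $r+1$. So the sequence consists of $(r+1,\varepsilon m)$-steps, and Lemma~\ref{lem:steps} turns it into a path of $\varepsilon$-feasible bases of length $(mL)^{O(r)}$. This proves Theorem~\ref{thm:main}. \qed

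\section{A Bound for Real Data}

The rescaling in Lemma~\ref{lem:half} needs a bound on the size of the numbers. Without one we do not obtain a polynomial, but a different argument reduces the exponent of \cite{KK} from $\log m$ to $\log\log m$.

\begin{theorem}\label{thm:real}
Let $A$ and $b$ be real, let $m\ge4$, and let $0<\varepsilon\le1/2$. Any two feasible bases are joined by a path of $\varepsilon$-feasible bases of length $m^{O(\log\log m+\log(1/\varepsilon))}$.
\end{theorem}

We need a version of the Kalai--Kleitman bound in which the steps are faces, and the bound depends only on their relative dimension. The proof adapts the layered form of their argument \cite{EHRR}.

\begin{lemma}\label{lem:faces}
Let $Q$ be a pointed polyhedron given by equations and $N$ inequalities. Let $\lambda\ge2$ be an integer, and let $k\ge\max(1,N/\lambda)$. Any two vertices $u,v$ are joined by a sequence of $\lambda^{O(\log\lambda)}$ vertices in which consecutive ones lie in a common face of dimension at most $k$.
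\end{lemma}

\begin{proof}
Join two vertices if they lie in such a face. The \emph{level} of a vertex is its distance from $u$ in this graph. Let $T$ be the level of $v$. For a set $S$ of inequalities, an \emph{$S$-vertex} is one at which all of $S$ is tight. Faces have connected graphs, so the levels of the $S$-vertices are consecutive integers. Say that $S$ \emph{spans} a real interval $[\alpha,\beta]$ if there are $S$-vertices of level at most $\alpha$ and of level at least $\beta$.

Put $J=\lceil\log(2\lambda)\rceil$ and $E=2\lambda J$. For $j=0,\dots,J$ we find sets $S_j,U_j$ of inequalities and an interval $I_j$ of length $T/(2E^2)^j$ such that:
\begin{itemize}
\item $S_j$ spans $I_j$, and $|U_j|\le N/2^j$;
\item every $S_j$-vertex with level in $I_j$ has at most $jN/E$ tight inequalities outside $S_j\cup U_j$.
\end{itemize}
Start with $S_0$ empty, $U_0$ the set of all inequalities, and $I_0=[0,T]$.

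Given $I_j=[\alpha,\beta]$, let $\mu=(\beta-\alpha)/(2E^2)$. For $i=0,\dots,E^2$, let $a_i$ be the largest size of a superset of $S_j$ that spans $[\alpha+i\mu,\beta-i\mu]$. These numbers are nondecreasing and lie between $0$ and $N$, so $a_{i+1}-a_i\le N/E^2$ for some $i$. Let $S_{j+1}$ attain $a_i$. Call an $S_{j+1}$-vertex \emph{left} if its level is in $[\alpha+i\mu,\alpha+(i+1)\mu]$, and \emph{right} if its level is in $[\beta-(i+1)\mu,\beta-i\mu]$. The inequalities tight at both a given left vertex and a given right vertex form a set that spans $[\alpha+(i+1)\mu,\beta-(i+1)\mu]$. So at most $N/E^2$ of them lie outside $S_{j+1}$.

Starting with $X$ empty, repeat the following: while some left vertex has more than $N/E$ tight inequalities in $U_j\setminus(S_{j+1}\cup X)$, add them to $X$. Fewer than $E$ vertices are used. In the end, every left vertex has at most $N/E$ tight inequalities in $U_j\setminus(S_{j+1}\cup X)$, and every right vertex has at most $E\cdot N/E^2=N/E$ in $X$. If $|X|\le|U_j|/2$, let $I_{j+1}$ be the left interval and $U_{j+1}=X$. Otherwise, let $I_{j+1}$ be the right interval and $U_{j+1}=U_j\setminus X$. This completes the induction.

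Suppose that $I_J$ has length greater than $1$. Then it contains the level of some $S_J$-vertex. This vertex has at most $|U_J|+JN/E\le N/\lambda$ tight inequalities outside $S_J$, so the face defined by $S_J$ has dimension at most $k$. The levels of its vertices then differ by at most $1$, and $S_J$ cannot span $I_J$. Hence $T\le(2E^2)^J=\lambda^{O(\log\lambda)}$. \qed
\end{proof}

We also use the $\delta$-net theorem \cite{HW,BEHW}: if a family of subsets of a finite set $X$ has VC-dimension at most $d$, where $d\ge1$, and if $0<\delta\le1/2$, then some $Y\subseteq X$ of size $O((d/\delta)\log(1/\delta))$ meets every member of the family that has more than $\delta|X|$ elements. Its use to discard constraints is familiar from Clarkson's algorithms \cite{Cl}.

\begin{proof}[of Theorem~\ref{thm:real}]
Put $\delta=\varepsilon/(4\lceil\log m\rceil)$. We claim that, for $k\ge1$, a $(k,\ell)$-step between basic solutions $x$ and $y$ can be replaced by $(1/\delta)^{O(\log(1/\delta))}$ steps between basic solutions, each a $(\max(1,\delta k),\ \ell+2\delta n)$-step.

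Let $\Phi$ be the affine space of solutions supported in $\supp x\cup\supp y$. Its dimension is at most $k$. Let $X$ be the set of variables that are nonnegative at both $x$ and $y$. The sets $X\cap\negs z$, for $z\in\Phi$, have VC-dimension at most $k+1$, as for homogeneous halfspaces in that dimension. Let $Y$ be a $\delta$-net for them.

Define $Q\subseteq\Phi$ by the inequalities $z_i\ge0$ for $i\in Y$, together with at most $2k$ further ones, chosen as follows. Since $x$ is basic, it is determined in $\Phi$ by at most $k$ equations $z_i=0$. For each of them, add one of $z_i\ge0$ and $z_i\le0$ that holds at $y$. Do the same with $x$ and $y$ exchanged.

Then $x$ and $y$ are vertices of $Q$. Every vertex of $Q$ is a basic solution, and is negative in at most $\delta n$ variables of $X$. The polyhedron $Q$ has $O((k/\delta)\log(1/\delta))$ inequalities. So Lemma~\ref{lem:faces}, with $\lambda=O(\delta^{-3})$, joins $x$ to $y$ through faces of dimension at most $\max(1,\delta k)$. For two vertices in such a face, the nullity of the union of their supports is at most the dimension of the face. This proves the claim.

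The two given vertices form an $(m,0)$-step. Apply the claim for $\lceil\log m/\log(1/\delta)\rceil\le\lceil\log m\rceil$ rounds. Since $2\delta n\lceil\log m\rceil\le\varepsilon m$, we obtain a sequence of $(1,\varepsilon m)$-steps. Its length is $(m/\delta)^{O(\log(1/\delta))}$. Since $1/\delta\le m^{O(1)}$, Lemma~\ref{lem:steps} finishes the proof. \qed
\end{proof}

Could a polynomial bound hold with far fewer negative variables? A simple reduction shows what that would mean.

\begin{proposition}\label{prop:limit}
Fix $0<\gamma<1$. For every system $(A,b)$ with $n\ge2$ there is a system with $m'\le2n^{1+1/\gamma}$ equations and an affinely isomorphic feasible region, in which every basis with at most $(m')^{1-\gamma}$ negative variables is feasible. For integral data, $\Delta$ is unchanged.
\end{proposition}

\begin{proof}
Let $M=\lceil n^{1/\gamma}\rceil$. For each $i$, add $M-1$ nonnegative variables, each with an equation making it equal to $x_i$. Then $m'\le Mn$. An infeasible solution has at least $M>(Mn)^{1-\gamma}$ negative entries. Expanding along the new columns and then along the new rows shows that every subdeterminant is, up to sign, $0$, $1$ or a subdeterminant of $(A\,|\,b)$. \qed
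\end{proof}

By \cite{OH}, then, no bound polynomial in $m$ alone can hold for paths with at most $m^{1-\gamma}$ negative variables. A bound polynomial in $m$ and $L$ holds for such paths if and only if one holds for the diameter.

\section{A Randomized Pivoting Rule}\label{sec:rand}

The only choice in the proof of Theorem~\ref{thm:main} that is not evidently efficient is that of $\xi$, and a random $\xi$ succeeds with probability at least $1/2$.

\begin{proposition}
Fix $\varepsilon>0$. There is a randomized algorithm that, given a feasible basis of a linear program with integer data and a finite optimum, outputs a path of $\varepsilon$-feasible bases from it to an optimal basis. The path always has polynomial length, and the expected running time is polynomial.
\end{proposition}

\begin{proof}
Compute an optimal basis in polynomial time, and follow the proof of Theorem~\ref{thm:main}. Each point in Lemma~\ref{lem:sweep} is an optimal vertex of an explicit linear program. The leading coordinate of a cap is found by solving $2n$ linear programs, and property (b) is checked in the same way. If (b) fails, we draw $\xi$ again. The expected number of draws is at most two.

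The points constructed are vertices of frames, and have polynomial bit size. The same is true of the numbers $s_l$. Writing each $f_j$ over a common denominator, we see that its bit size grows in each round by at most a constant factor plus a polynomial.

To find $B^*$ in Lemma~\ref{lem:short}, pivot on any tableau entry of absolute value greater than $2$ until none is left. Each such pivot more than doubles the absolute determinant, so polynomially many suffice. (These pivots are part of the computation, not of the path.) Finally, the path of Lemma~\ref{lem:steps} is found by searching among the at most $n^{r+1}$ basic solutions that belong to each step. \qed
\end{proof}

In the terminology of \cite{APR}, this is a randomized pivoting rule with state, since it remembers its plan. Its work per pivot is polynomial rather than strongly polynomial. It also calls a linear programming solver, so it is not a new way of solving linear programs. It shows that neither the geometry nor the cost of planning prevents a nearly feasible rule from being polynomial.

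\section{Discussion}

Primal rules cannot be strongly polynomial, and unrestricted rules have short paths for a trivial reason. We have shown that any fixed fraction of violated constraints is enough for a path of length polynomial in the input. The most immediate open problem is to remove the dependence on the numbers.

\begin{conjecture}
For every fixed $\varepsilon>0$, any two feasible bases of a real linear program are joined by a path of $\varepsilon$-feasible bases of length polynomial in $m$.
\end{conjecture}

Theorem~\ref{thm:real} misses this by a factor of $\log\log m$ in the exponent. The loss arises because the violations of successive rounds add up, so each round must be more accurate than $\varepsilon$. With Proposition~\ref{prop:limit}, the conjecture would place the amount of infeasibility needed for strongly polynomial paths between $m^{1-o(1)}$ and $o(m)$.

Two other questions seem worth pursuing. Can the path of Theorem~\ref{thm:main} be made monotone in the objective? Our construction loses control of the objective whenever it rounds a point to a basic solution. And is there a natural rule, working from the current tableau, that turns a small allowance of violated constraints into a polynomial bound?

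\begin{thebibliography}{99}

\bibitem{APR} Adler, I., Papadimitriou, C., Rubinstein, A.: On simplex pivoting rules and complexity theory. In: IPCO (2014). arXiv:1404.3320

\bibitem{BBHK} Bach, E., Black, A.E., Huiberts, S., Kafer, S.: Beyond smoothed analysis: Analyzing the simplex method by the book. arXiv:2510.21613 (2025)

\bibitem{BDM} Balig\'acs, J., Disser, Y., Mosis, N.: Finding the sink of an acyclic unique sink orientation takes superpolynomial time. arXiv:2612.37748 (2026)

\bibitem{BEHW} Blumer, A., Ehrenfeucht, A., Haussler, D., Warmuth, M.K.: Learnability and the Vapnik--Chervonenkis dimension. J. ACM 36 (1989)

\bibitem{BDEHN} Bonifas, N., Di Summa, M., Eisenbrand, F., H\"ahnle, N., Niemeier, M.: On sub-determinants and the diameter of polyhedra. Discrete Comput. Geom. 52 (2014)

\bibitem{BR} Brunsch, T., R\"oglin, H.: Finding short paths on polytopes by the shadow vertex algorithm. In: ICALP (2013)

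\bibitem{CW} Chen, Y., Wiebe, A.: Non-realizability of 4091 topological prismatoids. arXiv:2611.38348 (2026)

\bibitem{Ch} Chubanov, S.: A polynomial projection algorithm for linear feasibility problems. Math. Program. 153 (2015)

\bibitem{Cl} Clarkson, K.L.: Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42 (1995)

\bibitem{DH} Dadush, D., H\"ahnle, N.: On the shadow simplex method for curved polyhedra. Discrete Comput. Geom. 56 (2016)

\bibitem{DS} Disser, Y., Skutella, M.: The simplex algorithm is NP-mighty. In: SODA (2015)

\bibitem{EHRR} Eisenbrand, F., H\"ahnle, N., Razborov, A., Rothvo{\ss}, T.: Diameter of polyhedra: Limits of abstraction. Math. Oper. Res. 35 (2010)

\bibitem{ELR} Ewald, G., Larman, D.G., Rogers, C.A.: The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. Mathematika 17 (1970)

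\bibitem{FS} Fearnley, J., Savani, R.: The complexity of the simplex method. In: STOC (2015). arXiv:1404.0605

\bibitem{FT} Fukuda, K., Terlaky, T.: On the existence of a short admissible pivot sequence for feasibility and linear optimization problems. Pure Math. Appl. 10 (1999)

\bibitem{HW} Haussler, D., Welzl, E.: $\varepsilon$-nets and simplex range queries. Discrete Comput. Geom. 2 (1987)

\bibitem{KK} Kalai, G., Kleitman, D.J.: A quasi-polynomial bound for the diameter of graphs of polyhedra. Bull. Amer. Math. Soc. 26 (1992)

\bibitem{KS} Kelner, J.A., Spielman, D.A.: A randomized polynomial-time simplex algorithm for linear programming. In: STOC (2006)

\bibitem{KM} Klee, V., Minty, G.J.: How good is the simplex algorithm? In: Inequalities III, pp. 159--175 (1972)

\bibitem{LTF} Li, Y., Tang, J., Fang, C.: Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations. arXiv:2612.15390 (2026)

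\bibitem{LGY} Liu, T., Ge, D., Ye, Y.: A curved-path refinement of the Kalai--Kleitman diameter bound. arXiv:2609.33434 (2026)

\bibitem{Na} Natura, B.: Circuit diameter of polyhedra is strongly polynomial. arXiv:2602.06958 (2026)

\bibitem{OLP} OpenAI: Strongly polynomial linear programming. Preprint (2026)

\bibitem{OH} OpenAI: Preprint disproving the polynomial Hirsch conjecture (2026), as reported in \cite{BDM,CW}

\bibitem{ST} Spielman, D.A., Teng, S.-H.: Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. J. ACM 51 (2004)

\bibitem{To} Todd, M.J.: An improved Kalai--Kleitman bound for the diameter of a polyhedron. SIAM J. Discrete Math. 28 (2014)

\end{thebibliography}
\end{document}
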